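\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Lbar}{\overline{\Lambda}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Cost-subdifferentials and subdifferentials]
{On the equality of cost-subdifferentials and subdifferentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Loeper and of Kim and McCann that the condition {\bf A3W} holds exactly when the cost-subdifferentials of cost-convex functions agree with their ordinary subdifferentials. Its core is the second derivative test at one penalized maximum. It needs no curvature computation, differential inequality, evolution of level sets, or theory of semiconvex functions. The domains may be unbounded. For unbounded targets the statement of Kim and McCann needs a correction, which we supply together with a counterexample.
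\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

An affine function which supports a convex function to first order at one point lies below it everywhere. In optimal transport with a cost $c$ on $\Omega\times\Lambda$, the role of affine functions is played by the \emph{mountains} $-c(\cdot,y)+\text{const}$. Their suprema, the $c$-convex functions, are the potentials of optimal maps \cite{B}\cite{GM}. Such a function $\phi$ has an ordinary subdifferential $\partial\phi$, which records the slopes of its first order supports, and a $c$-subdifferential $\partial^c\phi$, which records the slopes of the mountains supporting it globally.

Loeper \cite{L} discovered that the equality $\partial^c\phi=\partial\phi$ characterizes the condition {\bf A3W} of Ma, Trudinger, and Wang \cite{MTW}\cite{TW1}. Kim and McCann \cite{KM1} gave a direct proof for domains which are convex with respect to each other. That proof and its successors spend most of their effort on two matters: recognizing the cost-sectional curvature inside a derivative, and coping with the fact that the inequality in {\bf A3W} is not strict.

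\begin{question}
Can the equality be obtained without computing with the curvature, and with no estimate or continuity argument to make up for its degeneracy?
\end{question}

We show that it can. Along a $c^*$-segment with respect to $y$, let $h(s,z)$ be the difference between the mountains with foci $z$ and $y$. The definition of {\bf A3W} gives almost at once that $h_{ss}\ge0$ wherever $h_s=0$. This alone does not exclude an interior maximum in $s$. We therefore maximize in $s$ and $z$ together, with a penalty which confines $z$. At the maximum the Hessian is negative semidefinite and has the diagonal entry $h_{ss}\ge 0$, so the mixed derivatives $h_{sz}$ vanish. The nondegeneracy of $D^2_{xy}c$ forbids this. A first order argument then carries the resulting maximum principle over to subgradients.

Sections~\ref{S:def} and~\ref{S:main} contain the definitions and the statements, and Section~\ref{S:previous} compares the proof with earlier ones. Sections~\ref{S:proof} and~\ref{S:max} contain the entire proof for a bounded target. Section~\ref{S:unbounded} adds what is needed for an unbounded one, and Section~\ref{S:examples} gives examples.

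\section{Definitions}\label{S:def}

The setting is that of \cite{KM1}. Let $\Omega$ and $\Lambda$ be domains in Riemannian manifolds $M$ and $N$, whose metrics identify vectors with covectors. We call $\Lambda$ \emph{bounded} if $\Lbar$ is compact. To save signs, put
\[
b=-c,\qquad P_x(y)=\nabla_xb(x,y),\qquad Q_y(x)=\nabla_yb(x,y).
\]

\begin{definition}\label{D:standing}{\bf (Standing assumptions)}
We always assume:

{\bf (A0)} $c\in C^4_{\rm loc}(\overline\Omega\times\Lbar)$;

{\bf (A1)} $P_x$ is injective on $\Lbar$ and $Q_y$ on $\overline\Omega$, for all $x\in\Omega$ and $y\in\Lambda$;

{\bf (A2)} $D^2_{xy}c$ is invertible at every point of $\overline\Omega\times\Lbar$.

\noindent
We also assume that $\Lambda$ is \emph{$c$-convex} and $\Omega$ is \emph{$c^*$-convex}, each with respect to the other. This means that $P_x(\Lambda)$ and $Q_y(\Omega)$ are convex for all $x\in\Omega$ and $y\in\Lambda$.
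\end{definition}

Thus $P_x$ and $Q_y$ are $C^3$ diffeomorphisms of $\Lambda$ and $\Omega$ onto open convex sets. We write $Y_x=P_x^{-1}$ for the $c$-exponential map. The \emph{$c^*$-segment} from $x_0\in\Omega$ to $x_1\in\Omega$ with respect to $y\in\Lambda$ is the curve $x_s$ in $\Omega$ given by
\begin{equation}\label{segment}
Q_y(x_s)=(1-s)Q_y(x_0)+sQ_y(x_1),\qquad 0\le s\le1.
\end{equation}
Its velocity $\dot x_s$ never vanishes unless $x_0=x_1$.

\begin{definition}{\bf (A3W)}
For $x\in\Omega$ and $\eta\in T_xM$, let
\[
A_{x,\eta}(p)=D^2_{xx}b(x,Y_x(p))(\eta,\eta),\qquad p\in P_x(\Lambda).
\]
The \emph{$c$-sectional curvature} is $\frac{d^2}{dt^2}\big|_{t=0}A_{x,\eta}(p+t\xi)$, and {\bf A3W} asks that it be nonnegative whenever $\xi\perp\eta$. In other words, each $A_{x,\eta}$ is convex on the segments in $P_x(\Lambda)$ which are orthogonal to $\eta$.
\end{definition}

If a $C^2$ curve $\gamma$ passes through $x$ with velocity $\eta$ and covariant acceleration $a$, then at that instant the chain rule gives
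\begin{equation}\label{chain}
\frac{d^2}{ds^2}\,b(\gamma(s),Y_x(p))=A_{x,\eta}(p)+p\cdot a .
\end{equation}
The last term is linear in $p$, so we shall never need to know $a$.

\begin{definition}\label{D:cconvex}{\bf ($c$-convex functions and contact sets)}
Consider a real valued function on $\Omega$ of the form
\begin{equation}\label{sup}
\phi(x)=\sup_{z\in\Lambda}\,[\,b(x,z)-v(z)\,],\qquad v:\Lambda\to\R\cup\{+\infty\}.
\end{equation}
Its \emph{contact set} at $x\in\Omega$ is
\[
G_\phi(x)=\{y\in\Lbar \mid \phi-b(\cdot,y)\text{ attains its minimum over $\Omega$ at }x\}.
\]
We call $\phi$ \emph{$c$-convex} (indexed by $\Lambda$) if it is also continuous and its contact sets are nonempty.
\end{definition}

The last two requirements are the conventions of \cite[Definitions 2.5 and 2.6]{KM1}. They are automatic for bounded $\Lambda$, and we use them only in case (b) of Theorem~\ref{T:main}.

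\begin{definition}{\bf (The two subdifferentials)}
For $x\in\Omega$, put
\begin{align*}
\partial\phi(x)&=\{p\in T_xM\mid \phi(\exp_x\xi)\ge\phi(x)+p\cdot\xi+o(|\xi|)\text{ as }\xi\to0\},\\
\partial^c\phi(x)&=P_x(G_\phi(x)).
\end{align*}
The first set is convex, and clearly $\partial^c\phi(x)\subset\partial\phi(x)\cap P_x(\Lbar)$.
\end{definition}

\section{Main Results}\label{S:main}

\begin{theorem}\label{T:main}{\bf (A3W $\Leftrightarrow$ CSIS)}
Let $c$, $\Omega$, $\Lambda$ be as in Definition~\ref{D:standing}; neither domain need be bounded. The following are equivalent.

1. {\bf (A3W)} The cost satisfies {\bf A3W}.

2. {\bf (CSIS)} For every $c$-convex function $\phi$ and every $x\in\Omega$,
\begin{equation}\label{CSIS}
\partial^c\phi(x)=\partial\phi(x)\cap P_x(\Lbar).
\end{equation}
When they hold, we have
\begin{equation}\label{full}
\partial^c\phi(x)=\partial\phi(x)
\end{equation}
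in each of the following cases:
\begin{itemize}
\item[(a)] $P_x(\Lbar)$ is closed, as it is whenever $\Lambda$ is bounded;
\item[(b)] every contact set of $\phi$ meets $\Lambda$, as it does whenever $\Lambda$ has no boundary, for instance if $\Lambda=N=\R^n$.
\end{itemize}
\end{theorem}

\begin{remark}{\bf (Relation to the statement of Kim and McCann)}
Theorem~3.1 of \cite{KM1} has \eqref{full} in place of \eqref{CSIS}, for all $\Lambda$. Since \eqref{full} implies \eqref{CSIS}, its necessity half is contained in Theorem~\ref{T:main}. Its sufficiency half can fail if $\Lambda$ is unbounded and has a boundary, because a subgradient may then be the slope of no mountain at all (Example~\ref{E:counter}). By \eqref{CSIS}, this is the only way in which it can fail. If one reads \cite[Definition 2.5]{KM1} as requiring the supremum in \eqref{sup} to be attained in $\Lambda$ itself, then case (b) gives \eqref{full} for all domains.
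\end{remark}

\begin{corollary}{\bf (Connected contact sets)}
Under {\bf A3W}, in cases (a) and (b), the set $G_\phi(x)$ is $c$-convex with respect to $x$ and connected.
\end{corollary}

\begin{proof}
The map $P_x$ takes it onto the convex set $\partial\phi(x)$, and does so homeomorphically by Lemma~\ref{L:homeo}.
\end{proof}

\section{Previous results: Loeper, Kim, McCann, Trudinger, Wang, and Villani}\label{S:previous}

Loeper \cite{L} proved the necessity of {\bf A3W} by Taylor expansion, and derived its sufficiency from the regularity theory of \cite{TW1}. Direct proofs of sufficiency have followed three routes.

Kim and McCann \cite{KM1}\cite{KM2} identify a mixed fourth derivative with the $c$-sectional curvature by a tensor computation. They handle the degenerate case by following a moving family of level sets.

Trudinger and Wang \cite{TW2}, and Loeper and Trudinger \cite{LT1}\cite{LT2}, first prove a local statement. They globalize it by varying a level until two components of a section touch, with a separate argument for touching at the boundary. The papers \cite{LT1}\cite{LT2} reach $C^2$ costs, which we do not treat.

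The shortest route known to us is that of Villani \cite[Theorem 12.36]{V} and Trudinger \cite[Section 2]{T}. One computes in coordinates the second derivative of a height function along a segment, and estimates the curvature on nonorthogonal pairs to obtain $h''\ge-K|h'|$. One then applies a maximum principle for this differential inequality.

A further step leads from two mountains to a general $\phi$. It is usually made by describing the subdifferential of a semiconvex function as the convex hull of its limiting gradients, and this step uses compactness; see for instance the proof of \cite[Lemma 2.2]{T}. We mention also the preprint \cite{O}, which obtains global supports for the squared distance on closed manifolds. Its difficulty is the cut locus, which does not arise here.

The proof below uses none of these computations, globalization arguments, or facts about semiconvexity, but it does borrow several ideas. Theorem~\ref{T:max} is Loeper's maximum principle with the variables exchanged, as in \cite[Theorem 1.2(ii)]{LT1}. Lemma~\ref{L:critical} is a coordinate-free form of an inequality in \cite[Section 2]{T} and \cite[Section 2.1]{LT1}. Its proof, by a convex function with a critical point, follows the pattern of \cite[Proposition 6.2]{KM1}. Subsection~\ref{SS:necessity} is Loeper's argument in the level set form of \cite[Lemma 2.2]{LT1}. Quadratic penalties are standard in the theory of viscosity solutions \cite{CIL}. The principle that a nonvanishing gradient makes the degenerate second order test sufficient for quasiconvexity goes back to Crouzeix \cite{Cr}; see also \cite{BGJ}. Subsection~\ref{SS:sufficiency} is a curved analogue of the classical fact that a function is convex if all its linear perturbations are quasiconvex; see \cite{KL}.

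To our knowledge, the penalization of the focus, the direct passage to subgradients, and the treatment of unbounded targets are new in this problem.

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Sufficiency rests on the following statement, which is proved in Section~\ref{S:max}.

\begin{theorem}\label{T:max}{\bf (A3W $\Rightarrow$ Maximum principle)}
Assume {\bf A3W}. Let $x_s$ be a $c^*$-segment with respect to $y\in\Lambda$, and put
\[
h(s,z)=b(x_s,z)-b(x_s,y).
\]
Then $h(s,z)\le\max[h(0,z),h(1,z)]$ for all $s\in[0,1]$ and $z\in\Lambda$.
\end{theorem}

\subsection{A3W implies CSIS}\label{SS:sufficiency}

Let $\phi$ be given by \eqref{sup}, and write $u_y=\phi-b(\cdot,y)$. Subtract $v(z)$ in Theorem~\ref{T:max} and take the supremum over $z$. Along every $c^*$-segment with respect to $y\in\Lambda$, this gives
\begin{equation}\label{quasi}
u_y(x_s)\le\max[u_y(x_0),u_y(x_1)].
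\end{equation}

Fix $x_0,x_1\in\Omega$, write $P=P_{x_0}$, and suppose that $p=P(\bar y)\in\partial\phi(x_0)$ with $\bar y\in\Lbar$. We must show that $u_{\bar y}(x_0)\le u_{\bar y}(x_1)$. Define $E$ on $P(\Lambda)$ by
\[
E(P(y))=u_y(x_0)-u_y(x_1).
\]
Let $r=P(y)$ with $y\in\Lambda$, and let $x_s$ be the segment \eqref{segment}. The $y$-gradient of the right side above is $Q_y(x_1)-Q_y(x_0)=dQ_y(x_0)\dot x_0$. Since $dQ_y(x_0)$ is the transpose of $dP(y)$, this says that $\nabla E(r)=\dot x_0$. If $E(r)>0$, then \eqref{quasi} and $p\in\partial\phi(x_0)$ give
\[
0\ge u_y(x_s)-u_y(x_0)\ge s\,(p-r)\cdot\dot x_0+o(s).
\]
Hence
\[
(p-r)\cdot\nabla E(r)\le0\qquad\text{wherever }E(r)>0 .
\]

So $\max[E,0]$ does not increase as $r$ moves straight toward $p$ from any point $P(z)$, $z\in\Lambda$. Until it reaches $p$, the point $r$ stays in the open convex set $P(\Lambda)$, whose closure contains $p$. Also $P^{-1}(r)\to\bar y$ as $r\to p$. For bounded $\Lambda$ this holds because $P$ is a continuous injection of the compact set $\Lbar$; in general it is Lemma~\ref{L:homeo}. Therefore
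\[
u_{\bar y}(x_0)-u_{\bar y}(x_1)\le\max[u_z(x_0)-u_z(x_1),\,0]\le u_z(x_0)+v(z),
\]
where the last step uses $u_z\ge-v(z)$ on $\Omega$. By \eqref{sup}, the infimum of the right side over $z$ is zero. Thus $\bar y\in G_\phi(x_0)$, which proves \eqref{CSIS}. \qed

\subsection{CSIS implies A3W}\label{SS:necessity}

Fix $x\in\Omega$, distinct $p_0,p_1\in P_x(\Lambda)$, and $\eta\perp p_1-p_0$. For $t\in[0,1]$, put
\[
p_t=(1-t)p_0+tp_1,\qquad f_t=b(\cdot,Y_x(p_t))-b(x,Y_x(p_t)).
\]
The $c$-convex function $\phi=\max[f_0,f_1]$ lies above $(1-t)f_0+tf_1$ and agrees with it at $x$, so $p_t\in\partial\phi(x)$. By \eqref{CSIS} and {\bf A1}, $f_t\le\phi$ on $\Omega$.

Near $x$, the set $\{f_0=f_1\}$ is a $C^4$ hypersurface, with normal $p_1-p_0$ at $x$. It therefore contains a $C^2$ curve through $x$ with velocity $\eta$. On this curve $f_t\le(1-t)f_0+tf_1$, with equality at $x$. Compare second derivatives there by \eqref{chain}. The linear terms cancel, leaving
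\[
A_{x,\eta}(p_t)\le(1-t)A_{x,\eta}(p_0)+tA_{x,\eta}(p_1).
\]
This is {\bf A3W}. \qed

\subsection{The range of the subdifferential}

To pass from \eqref{CSIS} to \eqref{full}, we need $\partial\phi(x)\subset P_x(\Lbar)$.

\begin{lemma}\label{L:hull}{\bf (Compact sets of foci)}
If $\psi:\Omega\to\R$ is a supremum of mountains $b(\cdot,z)+{\rm const}$ with $z$ in a compact set $K\subset\Lbar$, then $\partial\psi(x)\subset\conv P_x(K)$.
\end{lemma}

\begin{proof}
These mountains are differentiable at $x$ uniformly in $z$, so
\[
\psi(\exp_x t\xi)\le\psi(x)+t\max_{z\in K}P_x(z)\cdot\xi+o(t)\qquad\text{as }t\downarrow0 .
\]
Each $p\in\partial\psi(x)$ thus satisfies $p\cdot\xi\le\max_{z\in K}P_x(z)\cdot\xi$ for all $\xi$.
\end{proof}

If $\Lambda$ is bounded, then $P_x(\Lbar)$ is the closure of $P_x(\Lambda)$, hence convex, and we take $K=\Lbar$. The remaining instances of (a) and (b) are covered by Proposition~\ref{P:range}.

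\section{Proof of Theorem~\ref{T:max} {\bf (A3W $\Rightarrow$ Maximum principle)}}\label{S:max}

The function $h$ is $C^3$ on $[0,1]\times\Lambda$. Subscripts on $h$ and $H$ denote partial derivatives.

\subsection{The sign of $h_{ss}$ at critical points}

\begin{lemma}\label{L:critical}{\bf (Critical points)}
If $h_s(s,z)=0$, then $h_{ss}(s,z)\ge0$.
\end{lemma}

\begin{proof}
Fix $s$, and put $x=x_s$, $\eta=\dot x_s$, and $k(p)=h_{ss}(s,Y_x(p))$. Both $k$ and $\nabla k$ vanish at $P_x(y)$, because $h(\cdot,y)\equiv0$ and $\nabla_zh(s,y)=Q_y(x_s)$ is affine in $s$. By \eqref{chain}, $k$ differs from $A_{x,\eta}$ by an affine function. The hypothesis says that $P_x(z)-P_x(y)\perp\eta$, so {\bf A3W} makes $k$ convex on the segment from $P_x(y)$ to $P_x(z)$. Hence $k\ge0$ on that segment.
\end{proof}

\subsection{Penalizing the focus}

Suppose that
\[
m:=h(s_0,z_0)>\max[h(0,z_0),h(1,z_0)]
\]
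for some $s_0$ and $z_0$; in particular $x_0\ne x_1$. Take a closed coordinate ball $B\subset\Lambda$ centered at $z_0$, so small that $h<m$ on $\{0,1\}\times B$. Then take $\lambda>0$ so large that
\[
H(s,z):=h(s,z)-\lambda|z-z_0|^2
\]
is less than $m$ on $[0,1]\times\partial B$. Since $H(s_0,z_0)=m$, the maximum of $H$ over $[0,1]\times B$ is attained at an interior point $(s,z)$.

There $h_s=H_s=0$, so $H_{ss}=h_{ss}\ge0$ by Lemma~\ref{L:critical}. The Hessian of $H$ is negative semidefinite at this point, so for each coordinate $z^i$,
\[
(H_{sz^i})^2\le H_{ss}\,H_{z^iz^i}\le0 .
\]
Thus $0=\nabla_zH_s=D^2_{yx}b(x_s,z)\,\dot x_s$. As $\dot x_s\ne0$, this contradicts {\bf A2}. \qed

\section{Unbounded targets}\label{S:unbounded}

Boundedness of $\Lambda$ was invoked twice in Section~\ref{S:proof}: for the continuity of $P_x^{-1}$ up to the boundary, and for the inclusion $\partial\phi(x)\subset P_x(\Lbar)$. The first of these always holds.

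\begin{lemma}\label{L:homeo}{\bf (Continuity up to the boundary)}
For $x\in\Omega$, the map $P=P_x$ is a homeomorphism of $\Lbar$ onto its image.
\end{lemma}

\begin{proof}
Let $y\in\Lbar$. By {\bf A0} and {\bf A2} there are $\rho,L>0$ with $|(dP)^{-1}|\le L$ on $\Lambda\cap B_{2\rho}(y)$. Suppose $y',z\in\Lambda$ satisfy $d(y',y)<\rho$ and $L|P(z)-P(y')|<\rho$. The preimage of the segment $[P(y'),P(z)]$ is then too short to leave $B_{2\rho}(y)$, so $d(z,y')\le L|P(z)-P(y')|$. Passing to limits, $d(z,y)\le L|P(z)-P(y)|$ for every $z\in\Lbar$ for which the right side is less than $\rho$.
\end{proof}

\begin{proposition}\label{P:range}{\bf (Subgradients are slopes of mountains)}
Let $\phi$ be $c$-convex and satisfy \eqref{CSIS}, and let $x_0\in\Omega$. If (a) holds at $x_0$, or if (b) holds, then $\partial\phi(x_0)\subset P_{x_0}(\Lbar)$.
\end{proposition}

\begin{proof}
Use normal coordinates centered at $x_0=0$, regard gradients as covectors in these coordinates, and normalize $\phi(0)=0$. By {\bf A1} and {\bf A2}, the map $(x,y)\mapsto(x,P_x(y))$ is a homeomorphism of $\Omega\times\Lambda$ onto an open set $W$.

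(a) Let $p\in\partial\phi(0)$ and $\epsilon>0$. For some $\rho\in(0,\epsilon)$, we have $\phi(x)-p\cdot x+\epsilon|x|^2/\rho>0$ on the sphere $|x|=\rho$. By compactness, the same holds with $\phi$ replaced by the maximum $\psi$ of finitely many mountains from \eqref{sup}. As $\psi(0)\le0$, the function $\psi(x)-p\cdot x+\epsilon|x|^2/\rho$ has a local minimum at some $|x|<\rho$. There $p-2\epsilon x/\rho\in P_x(\Lambda)$ by Lemma~\ref{L:hull}. Letting $\epsilon\to0$, we obtain points $(x_k,p_k)\in W$ converging to $(0,p)$.

Suppose $p$ is outside the closed set $P_0(\Lbar)$, and pick $r\in P_0(\Lambda)$. Then $(1-t)r+tp=P_0(y)$ for some $t\in(0,1)$ and $y\in\partial\Lambda$. Define $r_k$ by $(1-t)r_k+tp_k=P_{x_k}(y)$. Since $r_k\to r$, we have $(x_k,r_k)\in W$ for large $k$. Convexity now gives $P_{x_k}(y)\in P_{x_k}(\Lambda)$, contrary to {\bf A1}.

(b) Put $f_z=b(\cdot,z)-b(0,z)$, and fix a closed coordinate ball $B\subset\Omega$ centered at $0$. If $x\in\partial B$ and $z\in G_\phi(x)\cap\Lambda$, then $f_z(x)\ge\phi(x)$. A small change of $z$ makes this strict, since $\nabla_zf_z(x)=Q_z(x)-Q_z(0)\ne0$. As $\phi$ is continuous, there is a finite set $F\subset\Lambda$ with $\psi:=\max_{z\in F}f_z>\phi$ on $\partial B$.

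For $y\in G_\phi(0)\cap\Lambda$ we have $f_y\le\phi$. So $\psi-f_y$ is positive on $\partial B$ and zero at $0$, and has an interior minimum. By Lemma~\ref{L:hull}, $y$ lies in the compact set
\[
K=\{Y_x(p)\mid x\in B,\ p\in\conv P_x(F)\}\subset\Lambda .
\]
Now \eqref{CSIS} and {\bf A1} give $\partial\phi(0)\cap P_0(\Lambda)=\partial\phi(0)\cap P_0(K)$. This subset of the convex set $\partial\phi(0)$ is nonempty, relatively open, and relatively closed. It is therefore all of $\partial\phi(0)$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Examples}\label{S:examples}

\begin{example}{\bf (Closed and open ranges)}
For $c(x,y)=\frac12|x-y|^2$ on convex domains in $\R^n$, bounded or not, $P_x(\Lbar)=\Lbar-x$ is closed and case (a) applies. The cost $\sqrt{1+|x-y|^2}$ on $\R^n\times\R^n$ also satisfies {\bf A3W} \cite[Example 7.2]{KM1}. Here $P_x(\Lbar)$ is the open unit ball, and case (b) applies.
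\end{example}

\begin{example}\label{E:counter}{\bf (A subgradient which is the slope of no mountain)}
Let $M=N=\R^2$, let $\Omega$ be the unit disc, and put
\[
\Lambda=\R\times(0,\pi),\qquad g(y)=e^{y^1}(\cos y^2,\sin y^2),\qquad c(x,y)=-x\cdot g(y),
\]
where superscripts denote coordinates. The map $P_x=g$ is injective on $\Lbar$ and takes $\Lambda$ onto the open upper half plane. Each $Q_y$ is linear and invertible, and $D^2_{xx}c=0$. So the standing assumptions and {\bf A3W} hold.

Let $I=[-1,1]\times\{0\}$ and $v(y)=\dist(g(y),I)$, a continuous function on $\R^2$. If $q$ is the point of $I$ nearest to $g(y)$, then for $x\in\Omega$,
\[
x\cdot g(y)-v(y)\le x\cdot q\le|x^1| .
\]
Equality holds throughout at one of the points $y=(0,0)$, $(0,\pi)$ of $\Lbar$. Thus $\phi(x)=|x^1|$ has the form \eqref{sup}, with the supremum attained on $\Lbar$ as \cite[Definition 2.5]{KM1} requires. But $g$ never vanishes, so
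\[
\partial\phi(0)=I,\qquad \partial^c\phi(0)=I\setminus\{0\},\qquad G_\phi(0)=(-\infty,0]\times\{0,\pi\}.
\]
Hence \eqref{full} fails and the contact set is disconnected. The intersection with $P_x(\Lbar)$ in \eqref{CSIS} cannot be omitted in general.
\end{example}

\begin{thebibliography}{MTW}

\bibitem[BGJ]{BGJ} E.~N. Barron, R. Goebel, and R.~R. Jensen, \emph{Quasiconvex functions and nonlinear PDEs}, Trans. Amer. Math. Soc. 365 (2013), 4229--4255.

\bibitem[B]{B} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem[CIL]{CIL} M.~G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[Cr]{Cr} J.-P. Crouzeix, \emph{On second order conditions for quasiconvexity}, Math. Programming 18 (1980), 349--352.

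\bibitem[GM]{GM} W. Gangbo and R.~J. McCann, \emph{The geometry of optimal transportation}, Acta Math. 177 (1996), 113--161.

\bibitem[KL]{KL} P.~D. Khanh and M. Lassonde, \emph{Linear perturbations of quasiconvex functions and convexity}, arXiv:1502.03897.

\bibitem[KM1]{KM1} Y.-H. Kim and R.~J. McCann, \emph{On the cost-subdifferentials of cost-convex functions}, arXiv:0706.1226.

\bibitem[KM2]{KM2} Y.-H. Kim and R.~J. McCann, \emph{Continuity, curvature, and the general covariance of optimal transportation}, J. Eur. Math. Soc. 12 (2010), 1009--1040.

\bibitem[L]{L} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. 202 (2009), 241--283.

\bibitem[LT1]{LT1} G. Loeper and N.~S. Trudinger, \emph{Weak formulation of the MTW condition and convexity properties of potentials}, arXiv:2007.02665.

\bibitem[LT2]{LT2} G. Loeper and N.~S. Trudinger, \emph{On the convexity theory of generating functions}, arXiv:2109.04585.

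\bibitem[MTW]{MTW} X.-N. Ma, N.~S. Trudinger, and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem[O]{O} OpenAI, \emph{Global support and convex injectivity domains under weak MTW}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[T]{T} N.~S. Trudinger, \emph{On the local theory of prescribed Jacobian equations}, Discrete Contin. Dyn. Syst. 34 (2014), 1663--1681.

\bibitem[TW1]{TW1} N.~S. Trudinger and X.-J. Wang, \emph{On the second boundary value problem for Monge--Amp\`ere type equations and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8 (2009), 143--174.

\bibitem[TW2]{TW2} N.~S. Trudinger and X.-J. Wang, \emph{On strict convexity and continuous differentiability of potential functions in optimal transportation}, Arch. Ration. Mech. Anal. 192 (2009), 403--418.

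\bibitem[V]{V} C. Villani, \emph{Optimal Transport: Old and New}, Grundlehren Math. Wiss. 338, Springer, 2009.

\end{thebibliography}

\end{document}
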